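\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\FC}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\level}{level}

\begin{document}

\title{The level distribution of Klein sails in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The level of a face of a Klein sail is its integer distance from the origin. Aggarwal and Andritsch showed that, for a generic sail in $\RR^3$, the frequency of level $k$ lies between constant multiples of $k^{-3}$ and $k^{-2}(\ln k+1)$, and asked for its asymptotic behaviour.

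We determine this behaviour in every dimension $n\ge3$. For $n=3$ the frequency is asymptotic to $\frac{3(1+\ln2)}{2\zeta(2)\zeta(3)}\phi(k)k^{-4}\ln k$. For $n\ge4$ it is a constant multiple of $J_{n-2}(k)k^{-n-1/(n-2)}$ up to a power-saving error, where $J_{n-2}$ is Jordan's totient. We also find the limiting distribution of the shape of a face of large level.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The partial quotients of a continued fraction can be read from the convex hull of the integer points in a planar angle. Klein's generalisation replaces the angle by a simplicial cone $C\subset\RR^n$ with edges $L_1,\dots,L_n$. The boundary of $\conv(C\cap\ZZ^n\setminus\{0\})$ is the \emph{Klein sail} of $C$, and we call its bounded facets \emph{faces}. Arnold~\cite{Ar} asked for the statistics of these faces for a typical cone. For $n=2$ the answer is the Gauss--Kuzmin law.

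\begin{definition}
Let $f$ be a face, and write its affine hull as $\{\xi=k\}$, with $\xi$ a primitive integral linear form and $k\in\NN$. The \emph{level} of $f$ is $k$. Its \emph{visible distance} is $d_v(f)=\max_{i,j}\|P_i\|_2/\|P_j\|_2$, where $P_i=L_i\cap\{\xi=k\}$. Its \emph{type} $[f]$ is its class in the set $\FC^{n-1}$ of integral $(n-1)$-polytopes up to integer affine equivalence.
\end{definition}

Kontsevich and Suhov~\cite{KS} proved that limiting frequencies exist. In the formulation of~\cite{AA}, there is a measure $\nu_n$ on $\FC^{n-1}\times\NN$ such that, for almost every cone and every finitely supported $\varphi$,
\begin{equation}\label{eq:KS}
\tau^{-(n-1)}\sum_{d_v(f)\le e^\tau}\varphi([f],\level(f))\longrightarrow\nu_n(\varphi)\qquad(\tau\to\infty).
\end{equation}
Put $\nu_n(k)=\nu_n(\FC^{n-1}\times\{k\})$. The main theorem of Aggarwal and Andritsch~\cite{AA} gives
\begin{equation}\label{eq:AA}
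k^{-3}\ll\nu_3(k)\ll k^{-2}(\ln k+1),
\end{equation}
together with the finiteness of $\nu_3$ and the validity of \eqref{eq:KS} for bounded $\varphi$ when $n=3$. They ask for the asymptotics of $\nu_3(k)$, and for an extension to higher dimensions.

\subsection{Main results}

We answer both questions. Let $J_m(k)=k^m\prod_{p\mid k}(1-p^{-m})$, so that $J_1=\phi$ is Euler's function.

\begin{theorem}\label{thm:level}
For every $n\ge4$ there are $\mathfrak c_n>0$ and $\eta>0$ such that
\[
\nu_n(k)=\mathfrak c_n\,\frac{J_{n-2}(k)}{k^{\,n+\frac1{n-2}}}\bigl(1+O(k^{-\eta})\bigr).
\]
In particular $\nu_n(k)\asymp k^{-2-1/(n-2)}$. For $n=3$, as $k\to\infty$,
\[
\nu_3(k)\sim\frac{3(1+\ln2)}{2\zeta(2)\zeta(3)}\cdot\frac{\phi(k)\ln k}{k^4}.
\]
\end{theorem}

Thus neither side of \eqref{eq:AA} has the right order. The constant $\mathfrak c_n$ is given by \eqref{eq:cn}. The proof also describes the faces of large level.

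\begin{theorem}\label{thm:shape}
Let $n\ge3$. As $k\to\infty$, the measures $\nu_n(\,\cdot\times\{k\})/\nu_n(k)$ converge in total variation to a probability measure $\pi_n$ on $\FC^{n-1}$, carried by pyramids of integer height one. For $n=3$, the triangles $\conv\{(0,0),(a,0),(0,1)\}$ with $a\ge b$ have total mass $\beta_b/\beta_1$, where
\[
\beta_b=\int_b^{b+1}\ln\Bigl(\frac x{x-1}\Bigr)\frac{dx}{x^2},\qquad \beta_1=\frac{1+\ln2}2 .
\]
\end{theorem}

The remaining assertions of the theorem in~\cite{AA} follow as a by-product.

\begin{corollary}\label{cor:finite}
For $n\ge3$ the measure $\nu_n$ is finite, and for almost every cone \eqref{eq:KS} holds for all bounded $\varphi$.
\end{corollary}

\subsection{A question of Karpenkov and earlier work}

Karpenkov~\cite{Ka2} defined frequencies of faces through the M\"obius measure, computed some of them numerically for $n=3$, and left open the rate at which they decay with the level. Theorem~\ref{thm:level} gives this rate for the total frequency of a level. Averages over integer lattices were studied by Illarionov, for facets of a fixed type in~\cite{Il18} and for the total number of faces in dimension three in~\cite{Il20}. We know of no earlier estimate for the decay of $\nu_n(k)$ when $n\ge4$, and of none better than \eqref{eq:AA} when $n=3$.

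For $n=3$ we use Karpenkov's classification of faces~\cite{Ka1}, which rests on White's theorem~\cite{Wh}. The idea of testing the cone against two Farey neighbours and a third point is taken from~\cite{AA}. We also need the bound of Bourgain and Garaev~\cite{BG} for short Kloosterman sums.

For $n\ge4$ we replace the classification by a statement that holds outside a set of small measure. It starts from the principle that a lattice avoiding a large convex set lies on widely spaced hyperplanes, which Marklof and Str\"ombergsson~\cite{MS,St} used for other tail estimates. The main term comes from the equidistribution theorem of Einsiedler, Mozes, Shah and Shapira~\cite{EMSS}, in the effective form of El-Baz, Lee and Str\"ombergsson~\cite{ELS}.

\subsection{Further discussion and open questions}

We do not evaluate the integral defining $\mathfrak c_n$, and it would be interesting to do so for $n=4$. For $n=3$, Proposition~\ref{prop:three} gives $\nu_3(k)$ up to $O(k^{-3})$ as a sum over modular inverses. We prove no rate of convergence for that sum.

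\subsection{Organization of the paper}

Section~\ref{sec:measure} expresses $\nu_n$ through the M\"obius measure. Section~\ref{sec:coords} introduces coordinates in which this measure is a product. Section~\ref{sec:proofs} states three propositions and deduces the main results from them. After the auxiliary results of Section~\ref{sec:aux}, the propositions are proved in Sections~\ref{sec:reduction}--\ref{sec:three}.

Throughout, $m=n-2$ and $Z_n=\zeta(2)\cdots\zeta(n)$. The number $\eps>0$ is small in terms of $n$, and implied constants may depend on $n$ and $\eps$. The exponent $\eta>0$ depends only on $n$ and may decrease from line to line. For a vector $p$ with positive entries we write $|p|=\sum p_i$ and $N(p)=\prod p_i$.

\section{Face frequencies and the M\"obius measure}\label{sec:measure}

From now on cones are ordered: $C=\{\ell_0\ge0,\dots,\ell_{n-1}\ge0\}$, with independent linear forms $\ell_i$ defined up to positive factors $r_i$. The \emph{M\"obius measure} $\omega$ is defined by
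\[
\frac{d\ell_0\cdots d\ell_{n-1}}{|\det\ell|^n}=d\omega(C)\prod_i\frac{dr_i}{r_i}.
\]
The same definition in dimension $m+1$, applied to the cone over $T\times\{1\}$, gives a measure $d\omega(T)$ on ordered simplices $T\subset\RR^m$. For $T=[t_1,t_2]$ it is $dt_1dt_2/(t_2-t_1)^2$, for each of the two orderings.

We discard the null set of cones that have a nonzero integer point on a bounding hyperplane, or an edge in a rational hyperplane. A \emph{pair} $(C,f)$ consists of a cone and a face of its sail. The form $\xi$ of a pair is positive on $C\setminus\{0\}$. So there are unique positive multiples $x_i$ of the $\ell_i$ with $\sum x_i=\xi/k$, which we call the \emph{normalised coordinates}. In particular $\GL_n(\ZZ)$ acts freely on pairs. Let $\mu$ be the measure on the quotient induced by $Z_n^{-1}\omega$ and counting measure in $f$.

\begin{lemma}\label{lem:unfold}
Let $B\subset\FC^{n-1}\times\NN$, and suppose that the pairs with $([f],\level(f))\in B$ have finite measure $\mu(B)$. Then for almost every cone the left side of \eqref{eq:KS}, with $\varphi=1_B$, tends to $\mu(B)$.
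\end{lemma}

\begin{proof}
This is the argument of~\cite{KS}, with the normalisation made explicit. Let $dg$ be the invariant probability measure on $\{|\det g|=1\}/\GL_n(\ZZ)$. By Siegel's volume formula~\cite{Si}, $d\ell/|\det\ell|^n=Z_n\,dg\,dD/D$, where $D=|\det\ell|$. To a face $f$ of the sail of $g^{-1}\RR^n_{\ge0}$ attach the vector $t$ with $\sum t_i=0$ for which $(e^{t_i})_i$ is normal to $gf$. For fixed $f$ we have $dg=Z_n^{-1}d\omega\,dt$, where $dt$ is Lebesgue measure in any $n-1$ of the coordinates.

By unfolding, the vectors $t$ of the faces counted by $B$ form a stationary point process of intensity $\mu(B)$. It is ergodic by Moore's theorem. If the columns of $g^{-1}$ have equal length, then $\ln d_v(f)=\max|t_i-t_j|$. The set $\{\max|t_i-t_j|\le\tau\}$ has volume $\tau^{n-1}$. The pointwise ergodic theorem gives the claim on a conull set of $g$ that is invariant under the diagonal group, hence for almost every cone.
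\end{proof}

Lemma~\ref{lem:count} will show that each level has finite $\mu$-measure. Hence $\nu_n$ is the image of $\mu$.

\begin{lemma}\label{lem:bary}
Fix $d$ linearly independent points of $\RR^d$. For a cone that cuts their affine hull in a simplex, let $p$ be the matrix whose rows $p_1,\dots,p_d$ are their barycentric coordinates in that simplex. Then $d\omega=|\det p|^{-(d-1)}dp_1\cdots dp_d$.
\end{lemma}

\begin{proof}
The matrix of values of the forms at the points is $P=p\operatorname{diag}(r)$, and the Haar measure is $dP/|\det P|^d$. The vector of row sums of $P$ is $pr$. So $dP=|\det p|\,dp_1\cdots dp_d\,dr$ at $r=(1,\dots,1)$.
\end{proof}

\section{Changing the coordinates}\label{sec:coords}

\begin{definition}
A \emph{marking} of a pair of level $k\ge2$ is an integral linear form $y$ such that
\begin{enumerate}
\item[(M1)] $y$ vanishes at one vertex $v$ of $f$ and equals $1$ at all the others;
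\item[(M2)] exactly one coefficient in $y=\sum y_ix_i$ is negative.
\end{enumerate}
We denote that coefficient by $-\delta$. We extend $\mu$ to marked pairs by counting markings.
\end{definition}

Assume (M1). The image of $(\xi,y)\colon\ZZ^n\to\ZZ^2$ contains $(k,0)$ and $(k,1)$, and $\xi$ is primitive, so this map is onto. Hence there are integral coordinates $(u,h,y)\in\RR^m\times\RR\times\RR$ in which
\[
\xi=h+ky,\qquad v=(c,k,0).
\]
A vertex of a sail is a primitive vector. So $c$ is \emph{primitive modulo $k$}, meaning $\gcd(c,k)=1$, and there are $J_m(k)$ such classes. The face $f$ is a pyramid of integer height one over a polytope $f_1$ in $\{h=0,y=1\}\cong\RR^m$.

Let $T\subset\RR^m$ be an ordered simplex with barycentric coordinates $\lambda_i=\alpha_i+\lambda_i(0)$, where $\alpha_i$ is linear and $1\le i\le m+1$. For $\gamma\in\RR_{>0}^{m+1}$ and $\psi\in\RR^{m+1}$ put
\begin{equation}\label{eq:forms}
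\ell_i=\alpha_i(u-hc/k)+\lambda_i(0)y+\gamma_ih/k,\qquad \ell_0=h+\sum_{i\ge1}\psi_i\ell_i .
\end{equation}
We also write $\psi(u)=\sum\psi_i\lambda_i(u)$. Note that
\begin{equation}\label{eq:sum}
\sum_{i\ge1}\ell_i=y+|\gamma|h/k,\qquad |\det\ell|=1/V,\quad\text{where }V=m!\vol T.
\end{equation}

The cone of a marked pair with $y_0<0$ has the form \eqref{eq:forms} for a unique $(T,\gamma,\psi)$. Indeed, $h=k\sum(1-y_i)x_i$ has positive $x_0$-coefficient, and
\[
y+\frac{\delta}{1+\delta}\,\frac hk=\sum_{i\ge1}\frac{y_i+\delta}{1+\delta}\,x_i .
\]
We take the summands on the right as the $\ell_i$, and $\ell_0=k(1+\delta)x_0$. This gives
\begin{equation}\label{eq:dict}
|\gamma|=\frac\delta{1+\delta},\qquad \psi_i=\frac{k(y_i-1)(1+\delta)}{y_i+\delta}.
\end{equation}

Let $\mathcal T$ be a fundamental domain for $\GL_m(\ZZ)\ltimes\ZZ^m$ acting on ordered simplices.

\begin{lemma}\label{lem:product}
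Up to $\GL_n(\ZZ)$, marked pairs of level $k$ with $y_0<0$ correspond injectively to tuples $(c\bmod k,T,\gamma,\psi)$ with $T\in\mathcal T$. For each $c$,
\[
d\omega(C)=k^{-(m+1)}\,d\omega(T)\,d\gamma\,d\psi .
\]
\end{lemma}

\begin{proof}
The coordinates are unique up to $u\mapsto Mu+hb'+yb$, with $M\in\GL_m(\ZZ)$ and $b,b'\in\ZZ^m$. This change sends $(c,T)$ to $(Mc+kb',MT+b)$ and fixes $\gamma$ and $\psi$, which proves the first claim.

For the second, regard $\lambda_i$ as a linear form in $(u,y)$. We have $d(r_0\ell_0)=V^{-1}r_0^{n-1}dr_0\,d\psi$, and $d(r_i\ell_i)=k^{-1}r_i\,d\gamma_i\,d(r_i\lambda_i)$ for $i\ge1$. Dividing the product by $(r_0\cdots r_{m+1}/V)^n$ gives
\[
k^{-(m+1)}\frac{dr_0}{r_0}\,d\psi\,d\gamma\,\frac{\prod_{i\ge1}d(r_i\lambda_i)}{|\det(r_i\lambda_i)|^{m+1}}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:criterion}
The parameters of a marked pair satisfy:
\begin{enumerate}
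\item[(E0)] $0$ and $v$ are the only integer points of $C$ with $y=0$ and $h\le k$;
\item[(E1)] $C$ has no integer point with $y=1$ and $h<0$;
\item[(E2)] $f_1=\conv\{u\in\ZZ^m\cap T:\psi(u)\ge0\}$ has dimension $m$.
\end{enumerate}
Conversely, if $|\gamma|<\frac12$ and $-k/|\gamma|<\psi_i<k/2$ for all $i$, then parameters satisfying \textup{(E0)--(E2)} come from a marked pair.
\end{lemma}

\begin{proof}
Necessity is clear. For the converse, note that
\[
y=-\frac{|\gamma|}k\,\ell_0+\sum_{i\ge1}\Bigl(1+\frac{|\gamma|\psi_i}k\Bigr)\ell_i
\]
has the signs required by (M2). It remains to see that integer points of $C$ with $h+ky\le k$ have $y\in\{0,1\}$. If $y\le-1$, then $\sum_{i\ge1}\ell_i\le y+|\gamma|(1-y)<0$. If $y\ge2$, then $h\le-k(y-1)$, so $\ell_0<-k(y-1)+ky/2\le0$. Both are impossible.
\end{proof}

\section{Proofs of the main results assuming three propositions}\label{sec:proofs}

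\subsection{Strategy}

The part of $C$ in $\{y=0,\ h\le k\}$ has volume about $kV|\gamma|^m$. So (E0) typically forces $\gamma$ to have size $k^{-1/m}$. Lemma~\ref{lem:product} then suggests the mass $J_m(k)k^{-(m+1)}k^{-(m+1)/m}$, which is the order in Theorem~\ref{thm:level}. For $m=1$, larger values of $\gamma$ contribute an additional logarithm.

Let $n\ge4$, and put $\kappa=1/(4n+4)$ and $\sigma=k^{-\kappa/3}$. Call a marking \emph{regular} if $\delta<\sigma$ and its other coefficients satisfy $|y_i-1|<\sigma$.

\begin{proposition}\label{prop:reduction}
Let $n\ge4$. Outside a set of $\mu$-measure $O(k^{-2-1/m-\eta})$, every pair of level $k$ has exactly one regular marking.
\end{proposition}

Give $\Omega=\mathcal T\times\RR_{>0}^{m+1}\times\RR^{m+1}$ the measure $d\omega(T)\,dg\,d\psi$. Let $P_k(T,g,\psi)$ be the proportion of primitive $c\bmod k$ for which $(c,T,k^{-1/m}g,\psi)$ comes from a pair with a regular marking.

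To describe the limit, let $H$ be the group of maps $(x,s)\mapsto(Mx,s+b\cdot x)$ of $\RR^m\times\RR$, with $M\in\SL_m(\RR)$ and $b\in\RR^m$. It fixes $\ee=(0,1)$. Give the space of lattices $Y=H\ZZ^{m+1}$ its invariant probability measure, and define
\begin{align*}
S(T,g)&=\{(x,s):s\le1,\ \alpha_i(x)+g_is\ge0\text{ for all }i\},\\
p_0(T,g)&=\operatorname{Prob}\{\Lambda\in Y:\Lambda\cap S(T,g)=\{0,\ee\}\},\\
p_1(T,\psi)&=\vol\{\theta\in\RR^m/\ZZ^m:\psi<j\text{ on }T\cap(\ZZ^m+j\theta)\text{ for all }j\in\NN\}.
\end{align*}
Put $P_\infty=p_0p_1$ where (E2) holds, and $P_\infty=0$ elsewhere.

\begin{proposition}\label{prop:limit}
Let $n\ge4$. Then $0<\int_\Omega P_\infty<\infty$ and $\int_\Omega|P_k-P_\infty|\ll k^{-\eta}$.
\end{proposition}

Below, $\sum^*$ runs over $1\le j<k$ coprime to $k$, and $\bar j\in(0,k)$ is the inverse of $j$ modulo $k$.

\begin{proposition}\label{prop:three}
Let $n=3$ and fix $b\ge1$. Every face of level $k\ge4$ is a triangle of integer height one over an edge of integer length $a\ge1$. There is a continuous function $w_b$ on $[0,1]$, with integral $\beta_b/4$, such that the pairs of level $k$ with $a\ge b$ have measure
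\[
\frac6{Z_3k^3}\sum\nolimits^*\frac{w_b(\bar j/k)+w_b(1-\bar j/k)}j+O(k^{-3}).
\]
\end{proposition}

\subsection{Proof of Theorems~\ref{thm:level} and~\ref{thm:shape}}

Let $n\ge4$. A pair has at most $2^n$ markings, since a marking is determined by its values at $n$ independent vertices. So by Proposition~\ref{prop:reduction} we may count regularly marked pairs, with error $O(k^{-2-1/m-\eta})$. There are $n$ positions for the negative coefficient. By Lemma~\ref{lem:product}, the regularly marked pairs have mass $nZ_n^{-1}J_m(k)k^{-n-1/m}\int_\Omega P_k$. As $J_m(k)\asymp k^m$, Proposition~\ref{prop:limit} gives Theorem~\ref{thm:level} with
\begin{equation}\label{eq:cn}
\mathfrak c_n=\frac n{Z_n}\int_\Omega P_\infty .
\end{equation}
The type $[f]$ is that of the pyramid of height one over $f_1$, and depends only on $(T,\psi)$. So Theorem~\ref{thm:shape} holds, with $\pi_n$ the image of the normalised density $P_\infty$.

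Let $n=3$. By Proposition~\ref{prop:three}, it suffices to prove that for continuous $w$,
\begin{equation}\label{eq:weyl}
\sum\nolimits^*\frac{w(\bar j/k)}j=\Bigl(\int_0^1w+o(1)\Bigr)\frac{\phi(k)}k\ln k .
\end{equation}
For $k^\eps\le x\le k$, M\"obius inversion gives
\begin{equation}\label{eq:harmonic}
\sum\nolimits^*_{j\le x}\frac1j=\frac{\phi(k)}k\bigl(\ln x+O(\ln\ln k)\bigr).
\end{equation}
By Weyl's criterion it remains to treat $w(\theta)=e^{2\pi ir\theta}$ for a fixed integer $r\ne0$. Theorem~5 of~\cite{BG} states that, for fixed $\eps>0$, $x>q^\eps$ and $\gcd(r,q)=1$,
\[
\Bigl|\sum_{j\le x,\ \gcd(j,q)=1}e^{2\pi irj^{-1}/q}\Bigr|\le x\,(\ln\ln q)^{O_\eps(1)}(\ln q)^{-1/2}
\]
when $q$ is large. We apply it with $q=k/\gcd(r,k)$. The boundedly many primes that divide $k$ but not $q$ are removed by M\"obius inversion. Partial summation then shows that the range $j>k^\eps$ contributes $O((\ln k)^{2/3})$ to \eqref{eq:weyl}. This is negligible, because $\phi(k)/k\gg1/\ln\ln k$. By \eqref{eq:harmonic}, the range $j\le k^\eps$ contributes at most $(\eps+o(1))\phi(k)k^{-1}\ln k$. Now let $\eps\to0$.\qed

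\subsection{Proof of Corollary~\ref{cor:finite}}

Each $\nu_n(k)$ is finite, and their sum converges by Theorem~\ref{thm:level}. Apply Lemma~\ref{lem:unfold} to every singleton and to the whole space, and then apply Scheff\'e's lemma.\qed

\section{Auxiliary results}\label{sec:aux}

We use the \emph{flatness theorem} (see~\cite{KL}). It gives $c_0\ge2$, depending only on $n$, such that a convex body of dimension at most $n$ with no lattice point in its interior has width at most $c_0$ with respect to some nonzero vector of the dual lattice.

We need two elementary facts. Since $N^{-1+\eps}$ is integrable on a standard simplex,
\begin{equation}\label{eq:norm}
\vol\{p:|p|=1,\ N(p)\le s\}\ll s^{1-\eps}\qquad(s>0).
\end{equation}
The number $\Theta_d(a)$ of lattices containing $\ZZ^d$ with index $a$ has Dirichlet series $\zeta(s)\cdots\zeta(s-d+1)$, which converges for $s>d$.

\subsection{Vertices and a counting bound}

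The first inequality below is the usual consequence of Minkowski's theorem. The second gives a gain at vertices where $y$ vanishes.

\begin{lemma}\label{lem:vertex}
Let $x$ be a vertex of the sail and let $y=\sum a_i\ell_i$ be a primitive integral form. Then
\[
\prod\ell_i(x)\le|\det\ell|\qquad\text{and}\qquad\prod\ell_i(x)\le|\det\ell|\sum|a_i|\ell_i(x).
\]
\end{lemma}

\begin{proof}
The box $B=\{z:|\ell_i(z)|<\ell_i(x)\text{ for all }i\}$ contains no nonzero integer point $z$, since otherwise $x$ would be the midpoint of the points $x\pm z\in C$. Its volume is $2^n\prod\ell_i(x)/|\det\ell|$, so Minkowski's theorem gives the first bound. By the same theorem, the section $B\cap\{y=0\}$ has lattice-normalised volume at most $2^{n-1}$. By Brunn's theorem no parallel section is larger. Finally, $y(B)$ has length $2\sum|a_i|\ell_i(x)$.
\end{proof}

In normalised coordinates, $\ZZ^n$ becomes a lattice $\Lambda$ with no point in the interior of $\Sigma=\{x\ge0:\one\cdot x\le1\}$, where $\one=(1,\dots,1)$. The face lies in $\Delta=\Sigma\cap\{\one\cdot x=1\}$, and $k\one$ is primitive in $\Lambda^*$. Put $\Lambda'=\{x\in\Lambda:\one\cdot x\in\ZZ\}$ and denote its covolume by $1/W$. Then $\Lambda$ has covolume $1/(kW)$, and
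\begin{equation}\label{eq:chi}
\Lambda^*=\ker\chi\quad\text{for a homomorphism }\chi\colon\Lambda'^*\to\ZZ/k\ZZ\text{ with }\chi(\one)=1 .
\end{equation}
Let $p_1,\dots,p_n$ be independent vertices of $f$. They generate a sublattice of $\Lambda'$ of index $a=W|\det p|$, and $1\le a\le W$.

\begin{lemma}\label{lem:count}
Let $\mathcal E$ be a set of pairs of level $k$ with $W_0\le W<2W_0$, where $W_0\ge1$. Suppose that independent vertices with $N(p_i)\le s_i/(kW)$ are chosen in each pair, and that at most $M$ lattices $\Lambda$ occur for given $p$ and $\Lambda'$. Then
\[
\mu(\mathcal E)\ll M\,k^{-n+n\eps}\,W_0^{-1+(n+1)\eps}(s_1\cdots s_n)^{1-\eps}.
\]
One may always take $s_i=1$ and $M=k^{n-1}$. In particular each level has finite measure.
\end{lemma}

\begin{proof}
Classes of independent $n$-tuples in $\ZZ^n$ under $\GL_n(\ZZ)$ correspond to the lattices $\Lambda$ that contain $\sum\ZZ p_i$. We have $\Lambda'=\ZZ p_1+(\Lambda\cap\one^\perp)$, and the second summand contains $\sum\ZZ(p_i-p_1)$ with index $a$. So Lemma~\ref{lem:bary} and \eqref{eq:norm} give
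\[
\mu(\mathcal E)\ll M\sum_{a\le2W_0}\Theta_{n-1}(a)\Bigl(\frac{W_0}a\Bigr)^{n-1}\prod_i\Bigl(\frac{s_i}{kW_0}\Bigr)^{1-\eps},
\]
which implies the bound. The last assertions follow from Lemma~\ref{lem:vertex}, from \eqref{eq:chi}, and from summation over dyadic $W_0$.
\end{proof}

\subsection{Empty pyramids}

\begin{lemma}\label{lem:void}
Let $m\ge2$ and $k>c_0$. Let $L$ be a lattice of rank $m$, and let $v\notin\RR L$. Let $K\subset v+\RR L$ be a convex body containing $v$, with $\delta b_i\in K-K$ for some independent $b_1,\dots,b_m\in L$. Then there are $O(\delta^{-m}k^{m-1})$ primitive $c\in L/kL$ for which $L+\ZZ(v-c)/k$ misses the relative interior of $\conv(\{0\}\cup K)$.
\end{lemma}

\begin{proof}
For such a $c$, flatness gives a nonzero dual vector. Its restriction $z\in L^*$ and its value $t\in\ZZ$ at $v$ satisfy
\[
|t|\le c_0,\qquad|z(b_i)|\le c_0/\delta,\qquad z(c)\equiv t\pmod k .
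\]
Here $z\ne0$, since otherwise $t=0$ as well. Let $e$ be the largest divisor of $k$ with $z\in eL^*$. For given $e$ there are $O((\delta e)^{-m})$ possible $z$. In a suitable basis of $L$ we have $z(c)=e_1c_1$, with $\gcd(e_1,k)=e$.

If $t\ne0$, then $e\mid t$, and each $z$ accounts for $O(k^{m-1})$ classes $c$. If $t=0$, then $k/e$ divides $c_1$, so $(c_2,\dots,c_m)$ is primitive modulo $k/e$. Each $z$ then accounts for at most $e^mJ_{m-1}(k/e)$ classes. The lemma follows from $\sum_{e\mid k}J_{m-1}(k/e)=k^{m-1}$.
\end{proof}

\subsection{Equidistribution}

Let $m\ge2$. For $c$ primitive modulo $k$ put
\[
\Lambda_c=\{(k^{1/m}(u-hc/k),\,h/k):u\in\ZZ^m,\ h\in\ZZ\}\in Y .
\]
After passing to dual lattices, the main theorem of~\cite{ELS} gives an integer $r=r(m)$ such that
\begin{equation}\label{eq:ELS}
\frac1{J_m(k)}\sum_cF(c/k,\Lambda_c)=\int F+O(\|F\|_{C^r}k^{-\eta})
\end{equation}
for smooth $F$ on $\RR^m/\ZZ^m\times Y$. Here $\|F\|_{C^r}$ bounds the derivatives of order at most $r$ along the Lie algebra of $\RR^m\times H$.

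\begin{lemma}\label{lem:equi}
Let $Q\ge2$. Let $S\subset\RR^{m+1}$ and $K_j\subset\RR^m$, for $1\le j\le Q$, be convex subsets of the balls of radius $Q$ about $0$. Let $\mathcal A$ be the set of $(\theta,\Lambda)$ such that $\Lambda\setminus\ZZ\ee$ misses $S$ and $\ZZ^m+j\theta$ misses $K_j$ for each $j$. Then the proportion of primitive $c$ with $(c/k,\Lambda_c)\in\mathcal A$ equals $\operatorname{Prob}(\mathcal A)+O(Q^{O(1)}k^{-\eta})$.
\end{lemma}

\begin{proof}
Move $(\theta,\Lambda)$ by a group element within distance $\rho\le1$ of the identity. Membership in $\mathcal A$ can change only if one of the point sets in question comes within $O(Q\rho)$ of $\partial S$ or of $\partial K_j$, respectively. The mean number of points of $\ZZ^m+j\theta$ in a set equals the volume of that set. The same holds for $\Lambda\setminus\ZZ\ee$: average over $b$, then use Siegel's formula~\cite{Si} for $\SL_m$. So the exceptional event has probability $O(Q^{O(1)}\rho)$.

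By convolution we obtain a smooth minorant and majorant of $1_{\mathcal A}$, of $C^r$ norm $O(\rho^{-r})$, whose integrals differ by $O(Q^{O(1)}\rho)$. Apply \eqref{eq:ELS} with $\rho$ a small negative power of $k$.
\end{proof}

\section{Proof of Proposition~\ref{prop:reduction}}\label{sec:reduction}

We assume that $k$ is large and use normalised coordinates with the supremum norm. By flatness there is a primitive $y\in\Lambda^*$ with $\|y\|\le c_0$. Put $R=k^\kappa$.

\medskip
\noindent\textbf{Step 1: A second short dual vector is rare.}
Consider the pairs for which $\Lambda^*$ contains independent $y,z$ with $\|y\|\le c_0$ and $\|z\|\le R$. Fix $p$ and $\Lambda'$. The map $z\mapsto(z\cdot p_i)_i$ embeds $\Lambda'^*$ in $\ZZ^n$ without increasing norms. So there are $O(R^n)$ choices of $(y,z)$.

The index of a sublattice of $\ZZ^n$ in its saturation is the greatest common divisor of the maximal minors of a basis. If $\one$ were in the span of $y,z$, we would therefore have $e\one\in\Lambda^*$ for some integer $0<e\ll R$. This is impossible, as $k\one$ is primitive. So $\one,y,z$ are independent, and $\Lambda'^*/\langle\one,y,z\rangle$ has rank $n-3$ and torsion of order $O(R)$. Hence $O(Rk^{n-3})$ of the homomorphisms \eqref{eq:chi} vanish at $y$ and $z$.

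Apply Lemma~\ref{lem:count} with $M\ll R^{n+1}k^{n-3}$ and sum over dyadic $W_0$. These pairs have measure $O(k^{-11/4+n\eps})$. This is acceptable because $m\ge2$, and we discard them. Two distinct regular markings are independent and have norm at most $2$. So the remaining pairs have at most one regular marking.

\medskip
\noindent\textbf{Step 2: The face lies in two adjacent layers.}
The dual of $\Lambda\cap y^\perp$ is the projection of $\Lambda^*$ to $y^\perp$. By Step~1, its nonzero vectors have norm $\gg R$. By flatness, for each $t\in\ZZ$, every point of $\{y=t\}$ is within $O(1/R)$ of $\Lambda\cap\{y=t\}$.

Write $y(\Sigma)=[y_-,y_+]$, and suppose that $y_-+\rho\le t\le y_+-\rho$. Shrinking the inscribed ball of $\Sigma$ towards a vertex where $y$ is extreme, we obtain a ball in $\Sigma$ of radius $\gg\rho$ centred on $\{y=t\}$. Take $\rho$ to be a large constant times $1/R$. Then $[y_-+\rho,y_+-\rho]$ contains no integer. Since $y_-\le0\le y_+$, after changing the sign of $y$ if necessary we have
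\[
-\rho<y_-\quad\text{and}\quad y_+<1+\rho .
\]
So $y\in\{0,1\}$ at the vertices of $f$. Both values occur, because $y\ne0$ and $k>1$. Put $\delta=-y_-$. It is positive, since $y$ vanishes at a point with positive coordinates.

\medskip
\noindent\textbf{Step 3: Counting.}
Let $j=1$ if $f$ has exactly one vertex with $y=0$, and let $j=2$ otherwise. Choose the $p_i$ so that $y\cdot p_i=0$ for $i\le j$ and $y\cdot p_n=1$. For $i\le j$ we have $\sum_l|y_l|p_{il}=2\sum_{y_l<0}|y_l|p_{il}\le2\delta$. So Lemma~\ref{lem:vertex} gives $N(p_i)\le2\delta/(kW)$ for these $i$.

Fix $p$, $\Lambda'$, and one of the at most $2^n$ possible $y$. Put $L=\Lambda'\cap y^\perp\cap\one^\perp$. As in Section~\ref{sec:coords}, $(k\one,y)$ maps $\Lambda$ onto $\ZZ^2$. Hence
\[
\Lambda=L+\ZZ(p_1-c)/k+\ZZ p_n
\]
for a primitive $c\in L/kL$. Among the differences of the $p_i$ there are $m$ independent vectors of $L$, and they have norm at most $1$. At the centre of $\Delta$ the form $y$ is positive, since $y_+\ge1$. Shrinking the inscribed ball of $\Delta$ towards the vertex where $y=-\delta$ shows that $K=\Delta\cap y^\perp$ contains an $m$-ball of radius $\gg\delta$. By Lemma~\ref{lem:void}, the number of possible $\Lambda$ is $O(k^m\min(1,\delta^{-m}/k))$.

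Since $j(1-\eps)<m$, we have
\[
\sum_{\delta\text{ dyadic}}\delta^{j(1-\eps)}\min(1,\delta^{-m}/k)\ll k^{-j(1-\eps)/m}.
\]
So by Lemma~\ref{lem:count}, the pairs with a given $j$ and with $W\ge W_0\ge1$ have measure
\[
\ll k^{-2-j/m+O(\eps)}\,W_0^{-1+O(\eps)} .
\]
We may therefore discard the pairs with $j=2$, and those with $W\ge\rho^{-1/2}/n!$.

\medskip
\noindent\textbf{Step 4: The remaining pairs are regular.}
Now (M1) holds. For $i\ge2$ we have $\sum_l(1+\rho-y_l)p_{il}=\rho$, and all the terms are nonnegative. So if $y_l<1-\rho^{1/2}$, then $p_{il}\le\rho^{1/2}$ for all $i\ge2$. Two such indices $l$ would give $1/W\le|\det p|\le n!\rho^{1/2}$, which we have excluded. Hence every coefficient other than $-\delta$ lies in $[1-\rho^{1/2},1+\rho]$. As $\rho^{1/2}<\sigma$, the form $y$ is a regular marking.\qed

\section{Proof of Proposition~\ref{prop:limit}}\label{sec:limit}

We work on the part of $\Omega$ where (E2) holds, since $P_k$ and $P_\infty$ vanish elsewhere. Choose affinely independent vertices $u_1,\dots,u_{m+1}$ of $f_1$ such that $\Psi=\psi(u_1)$ is the maximum of $\psi$ on $f_1$. Let $a$ be the normalised volume of their simplex. Let $q$ be the matrix with rows $q_i=(\lambda_l(u_i))_l$, so that $|\det q|=a/V$. Put $Q=\max(V,|g|,\Psi)$. We assume that $k$ is large.

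\subsection{A uniform majorant}

\begin{lemma}\label{lem:major}
If $P_k(T,g,\psi)>0$, then
\[
\psi(u_i)N(q_i)\le1/V,\qquad N(g)\le8|g|/V,\qquad P_k(T,g,\psi)\ll\min(1,|g|^{-m},\Psi^{-1}).
\]
\end{lemma}

\begin{proof}
By regularity and \eqref{eq:dict}, we have $|\gamma|<\sigma$, $\delta\le2|\gamma|$ and $|\psi_i|\le2\sigma k$. The first inequality is Lemma~\ref{lem:vertex} at $(u_i,0,1)$. At $v$ we have $\ell_i(v)=\gamma_i$ and $\ell_0(v)\ge k/2$, and the sum in Lemma~\ref{lem:vertex} is at most $2\delta$. So $kN(\gamma)\le8|\gamma|/V$, which is the second inequality.

In the coordinates $(u',h,y)$, where $u'=u-hc/k$, the cone does not depend on $c$. Its part in $\{y=0,h\le k\}$ is a pyramid over a translate of $|\gamma|T$. Lemma~\ref{lem:void}, applied with the vectors $u_i-u_1$, shows that (E0) holds for a proportion $O(|\gamma|^{-m}/k)=O(|g|^{-m})$ of the primitive $c$.

Finally, suppose that $\Psi$ is large, and consider the body $C\cap\{y=1,h\le0\}$. At the point where $y=1$ and $\ell_1=\dots=\ell_{m+1}=0$ we have $\ell_0=h=-k/|\gamma|$. Along the segment from $(u_1,0,1)$ to that point, $\ell_0$ vanishes at
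\[
h=-\frac{\Psi k/|\gamma|}{\Psi+k/|\gamma|}\le-\frac\Psi2 .
\]
So the body contains $f_1$ and a segment of height at least $\Psi/2$ that does not depend on $c$.

If (E1) holds, then some nonzero integral form $z\cdot u+z_0h=z\cdot u'+(z_0+z\cdot c/k)h$ has width at most $c_0$ on the body. Its width on $f_1$ leaves $O(1)$ choices of $z$, and each nonzero choice has bounded content. Its width on the segment shows that $z\ne0$, and confines $z\cdot c/k$ modulo $1$ to a fixed interval of length $O(1/\Psi)$. This happens for $O(k^m(1/\Psi+1/k))$ classes $c$. Since $\Psi\le k$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:moment}
We have $\int_\Omega P_kQ^\eps\ll1$, uniformly in $k$.
\end{lemma}

\begin{proof}
Put $s_i=\psi(u_i)$. Taking a weighted geometric mean of the bounds in Lemma~\ref{lem:major}, and using $m\ge2$, we get
\[
P_kQ^\eps\ll V^\eps\max(1,|g|)^{\eps-3/2}\prod_i\max(1,s_i)^{\eps-1/(4m+4)} .
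\]
There are $\Theta_m(a)$ classes of ordered integral simplices of normalised volume $a$. For each of them, Lemma~\ref{lem:bary} gives $d\omega(T)\,d\psi=(V/a)^{m+1}\prod dq_i\,ds_i$.

Restrict to $V_0\le V<2V_0$, where $V_0\ge1$. By \eqref{eq:norm} and Lemma~\ref{lem:major}, the integral over each $(q_i,s_i)$ is
\[
\ll\int_0^\infty(V_0s)^{-1+\eps}\max(1,s)^{\eps-1/(4m+4)}ds\ll V_0^{-1+\eps}.
\]
Write $g=Gp$ with $|p|=1$. Then $N(p)\le8/(V_0G^m)$, so the integral over $g$ is
\[
\ll\int_0^\infty(V_0G^m)^{-1+\eps}\max(1,G)^{\eps-3/2}G^m\,dG\ll V_0^{-1+\eps}.
\]
As $\sum\Theta_m(a)a^{-m-1}$ converges, this range contributes $O(V_0^{-1+(m+3)\eps})$. Now sum over dyadic $V_0$.
\end{proof}

\subsection{Passing to the limit}

Let $Q_0=k^{\eta_1}$, with $\eta_1>0$ small, and consider the region $Q\le Q_0$. Neither $P_k$ nor $P_\infty$ changes when $T$ is moved by $\GL_m(\ZZ)\ltimes\ZZ^m$. So, by Hermite normal form, we may assume that $u_i\in[0,a]^m$. The entries of $q^{-1}$ are $O(V)$. Hence the vertices of $T$, the $\psi_i$, and the points of $S(T,g)$ all have size $Q_0^{O(1)}$. The region has measure $Q_0^{O(1)}$. Its part where $|\psi_1-\psi_2|<k^{-1/2}$ has measure $O(Q_0^{O(1)}k^{-1/2})$, and we omit that part.

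If $\eta_1$ is small, the parameters satisfy the inequalities of Lemma~\ref{lem:criterion}, and by \eqref{eq:dict} they satisfy those of regularity. So $P_k$ is the proportion of primitive $c$ satisfying (E0) and (E1). On $\{y=0\}$ the inequality $\ell_0\ge0$ follows from the others. So (E0) says that $\Lambda_c\setminus\ZZ\ee$ misses $S(T,g)$. Condition (E1) says that, for each $j\ge1$, the set $\ZZ^m+jc/k$ misses
\[
K_j=\Bigl\{x:\lambda_i(x)\ge j\gamma_i/k\text{ for all }i,\ \ \psi(x)\ge j+\frac jk\sum\psi_i\gamma_i\Bigr\}.
\]
Both $K_j$ and $T\cap\{\psi\ge j\}$ are empty for $j>2\max|\psi_i|$. Their symmetric difference has volume $O(Q_0^{O(1)}k^{-1/2})$. Lemma~\ref{lem:equi} now gives
\[
|P_k-P_\infty|\ll Q_0^{O(1)}k^{-\eta},
\]
with $\eta$ and the $O(1)$ independent of $\eta_1$. So for small $\eta_1$, the integral of $|P_k-P_\infty|$ over $Q\le Q_0$ is bounded by a negative power of $k$.

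The same estimate shows that $P_k\to P_\infty$ almost everywhere. By Fatou's lemma, Lemma~\ref{lem:moment} also holds for $P_\infty$. Thus $P_\infty$ is integrable, and the region $Q>Q_0$ contributes $O(Q_0^{-\eps})$.

Finally, $p_1=1$ when all $\psi_i\in(0,1)$, and $p_0\ge1-\vol S(T,g)>0$ when $g$ is small. If moreover $T$ contains an integral simplex, then (E2) holds. So $\int_\Omega P_\infty>0$.\qed

\section{Proof of Proposition~\ref{prop:three}}\label{sec:three}

Let $n=3$ and $k\ge4$. By \cite[Theorem~B]{Ka1}, a face of level $k$ is $\GL_3(\ZZ)$-equivalent to a triangle with vertices $(r,k-1,-k)$, $(r+a,k-1,-k)$ and $(r,k,-k)$. Minus the sum of the last two coordinates is then a form $y$ satisfying (M1). This gives the first assertion.

Use the coordinates $(u,h,y)$ of Section~\ref{sec:coords}, with $0<c<k$. Let $c'/k'<c/k<c''/k''$ be consecutive Farey fractions of order $k$. Then $k'+k''=k$ and $ck'\equiv1\equiv-ck''\pmod k$. Also $v=v'+v''$, where $v'=(c',k',0)$ and $v''=(c'',k'',0)$.

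\medskip
\noindent\textbf{Step 1: The form $y$ is a marking.}
Since $y(v)=0$, its coefficients take both signs. Number them so that $y_1$ and $y_2$ have the same sign. Then $C\cap\{y=0\}$ is cut out by $\ell_1$ and $\ell_2$. The points $v'$ and $v''$ have $\xi<k$, so they are not in $C$, whereas their sum is interior to $C$. After renumbering, $\ell_1(v')<0$ and $\ell_2(v'')<0$. So up to positive factors
\begin{equation}\label{eq:sides}
\ell_1=u-\theta_1h-t_1y,\qquad\ell_2=t_2y+\theta_2h-u,\qquad\frac{c'}{k'}<\theta_1<\frac ck<\theta_2<\frac{c''}{k''}.
\end{equation}
Here $0<\theta_i<1$ and $f_1=[u_0,u_0+a]\subset[t_1,t_2]$. Both forms are positive at $(u_0,-1,1)$. This point has $\xi=k-1$, so it is not in $C$. If $y_0$ were positive, the inequalities $\ell_1,\ell_2,y\ge0$ would imply $\ell_0\ge0$, a contradiction. So (M2) holds.

If $a\ge2$, every marking is constant on $f_1$, so the marking is unique. If $a=1$, say $f_1=[0,1]$, a second marking has the form $u+rh$ or $y-u+rh$ with $r\in\ZZ$. It equals $1$ at $v$, which forces $c\in\{1,k-1\}$. We show below that each $c$ contributes $O(k^{-3})$. It therefore suffices to count marked pairs.

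\medskip
\noindent\textbf{Step 2: Integrating over $\psi$.}
Take $T=[t_1,t_2]$, ordered so that $\lambda_1$ is increasing, and put $D=t_2-t_1$. The forms $\ell_1,\ell_2$ of \eqref{eq:forms} are those of \eqref{eq:sides} divided by $D$, and $\gamma_i=|c-k\theta_i|/D$. By Lemma~\ref{lem:product},
\[
d\omega=D^{-4}\,dt_1\,dt_2\,d\theta_1\,d\theta_2\,d\psi .
\]
The point $(\theta_1,\theta_2)$ ranges over a rectangle $\mathcal R_c$ of area $1/(k^2k'k'')$. The reflection $u\mapsto h-u$, followed by exchanging the indices $1$ and $2$, swaps the cases $\psi_1>\psi_2$ and $\psi_1<\psi_2$. We treat the first case and double the result.

Translate so that $t_2=b+t$ with $0<t<1$, and write $t_1=-s$. Thus $D=b+s+t$. The function $\psi$ is increasing. So $a\ge b$ holds exactly when $s>0$ and $\ell_0(P)>0$, where $P=(0,0,1)$. Put
\[
r=\lfloor t_2-\theta_2\rfloor=b-1+1_{t>\theta_2},\qquad P'=(r,-1,1).
\]
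Both $\ell_1$ and $\ell_2$ are positive at $P'$, so (E1) requires $\ell_0(P')<0$.

This condition also suffices for (E1). An integer point with $y=1$ and $h=-j<0$ has the form $P'+(j-1)(P'-P)+(i,0,0)$. Both $\ell_0$ and $\ell_2$ are negative on $P'-P$. So $\ell_0<0$ at the point if $i\le0$, and $\ell_2<0$ at the point if $i\ge1$.

The conditions $\psi_1>\psi_2$ and $\ell_0(P)>0$ say that $\psi$ lies in the sector spanned by $(1,1)$ and $(b+t,-s)$. These two vectors have determinant of absolute value $D$. The condition $\ell_0(P')<0$ reads $\psi_1\ell_1(P')+\psi_2\ell_2(P')<1$. On the two vectors its left side equals $D_1/D$ and $D_2/D$, where
\[
D_1=D-\theta_2+\theta_1,\qquad D_2=(b+t)(r+\theta_1)+s(r+\theta_2).
\]
So $\psi$ lies in a triangle of area $D^3/(2D_1D_2)$. The $\omega$-measure belonging to $c$ is therefore at most $\int_{\mathcal R_c}w_b(\theta_1,\theta_2)\,d\theta_1d\theta_2$, where
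\begin{equation}\label{eq:w}
w_b(\theta_1,\theta_2)=\int_0^1\!\!\int_0^\infty\frac{ds\,dt}{2DD_1D_2}.
\end{equation}

Equality holds if $c\ge8$ and $k',k''\ge5$. To see this, we check the hypotheses of Lemma~\ref{lem:criterion}. Condition (E0) follows from \eqref{eq:sides}, and $|\gamma|\le1/k'+1/k''<1/2$. On the triangle we have $\psi_i\le3/\theta_1<k/2$, since $\theta_1>(c-1)/k$. Finally, $\ell_0$ is positive on $(1,0,0)$ and on $P-P'=(-r,1,0)$. So it is positive at the nonzero points of $\{y=0,\ \ell_1\ge0,\ \ell_2\ge0\}$. By \eqref{eq:sum} this means $\psi_i>-k/|\gamma|$.

\medskip
\noindent\textbf{Step 3: Summing over $c$.}
Since $\theta_2-\theta_1\le1/(k'k'')\le1/3$, we have $D_1\asymp D$. The part of \eqref{eq:w} with $r\ge1$ is $O(1)$. On the part with $r=0$ we have $t<\theta_2$ and $D_2\ge2\sqrt{s\theta_1\theta_2}$. Hence
\[
w_b(\theta_1,\theta_2)\ll\sqrt{\theta_2/\theta_1}.
\]
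The right side is bounded on $\mathcal R_c$ for $c\ge2$, and has bounded mean on $\mathcal R_1$. So each $c$ contributes $O(1/(k^2k'k''))=O(k^{-3})$. This disposes of the boundedly many $c$ excluded in Steps~1 and~2.

For the other $c$, put $\theta=c/k$ and $M=\min(k',k'')$, so that $|\theta_i-\theta|\le\theta/M$. Replacing both $\theta_i$ by $\theta$ multiplies the integrand in \eqref{eq:w} by $1+O(1/M)$, except when $\theta<t<\theta_2$. That range contributes $O(1/M)$. So $w_b(\theta_1,\theta_2)=w_b(\theta)+O(1/M)$, where
\[
w_b(\theta)=\int_0^1\frac{dt}{4(b+t)^2(b-1+\theta+1_{t>\theta})}.
\]
This function extends continuously to $[0,1]$. For example, $w_1(\theta)=(3+\theta)/(8(1+\theta)^2)$. For fixed $t$, the last factor in the denominator runs once through $(b+t-1,b+t)$ as $\theta$ runs through $(0,1)$. Hence $\int_0^1w_b=\beta_b/4$.

The errors add up to $\ll\sum_c(k^2k'k''M)^{-1}\ll k^{-3}$. We include the factor $2$ from Step~2 and the three positions of the negative coefficient. The measure in question is then
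\[
\frac6{Z_3k^2}\sum_c\frac{w_b(c/k)}{k'k''}+O(k^{-3}).
\]
Since $1/(k'k'')=(1/k'+1/k'')/k$ and $c=\overline{k'}=k-\overline{k''}$, this is the stated formula.\qed

\begin{thebibliography}{EMSS}

\bibitem[AA]{AA} G.~Aggarwal and K.~Andritsch, \emph{Generalised Gauss--Kuzmin distribution for Klein sails in $\RR^3$}, arXiv:2608.05853 (2026).

\bibitem[Ar]{Ar} V.~I.~Arnold, \emph{Higher-dimensional continued fractions}, Regul. Chaotic Dyn. \textbf{3} (1998), 10--17.

\bibitem[BG]{BG} J.~Bourgain and M.~Z.~Garaev, \emph{Kloosterman sums in residue rings}, Acta Arith. \textbf{164} (2014), 43--64.

\bibitem[EMSS]{EMSS} M.~Einsiedler, S.~Mozes, N.~Shah and U.~Shapira, \emph{Equidistribution of primitive rational points on expanding horospheres}, Compos. Math. \textbf{152} (2016), 667--692.

\bibitem[ELS]{ELS} D.~El-Baz, M.~Lee and A.~Str\"ombergsson, \emph{Effective equidistribution of primitive rational points on expanding horospheres}, arXiv:2212.07408.

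\bibitem[Il18]{Il18} A.~A.~Illarionov, \emph{Distribution of facets of higher-dimensional Klein polyhedra}, Sb. Math. \textbf{209} (2018), 56--70.

\bibitem[Il20]{Il20} A.~A.~Illarionov, \emph{The statistical properties of 3D Klein polyhedra}, Sb. Math. \textbf{211} (2020), 689--708.

\bibitem[KL]{KL} R.~Kannan and L.~Lov\'asz, \emph{Covering minima and lattice-point-free convex bodies}, Ann. of Math. \textbf{128} (1988), 577--602.

\bibitem[Ka1]{Ka1} O.~N.~Karpenkov, \emph{Completely empty pyramids on integer lattices and two-dimensional faces of multidimensional continued fractions}, Monatsh. Math. \textbf{152} (2007), 217--249.

\bibitem[Ka2]{Ka2} O.~N.~Karpenkov, \emph{On an invariant M\"obius measure and the Gauss--Kuzmin face distribution}, Proc. Steklov Inst. Math. \textbf{258} (2007), 74--86.

\bibitem[KS]{KS} M.~L.~Kontsevich and Yu.~M.~Suhov, \emph{Statistics of Klein polyhedra and multidimensional continued fractions}, Amer. Math. Soc. Transl. Ser.~2 \textbf{197} (1999), 9--27.

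\bibitem[MS]{MS} J.~Marklof and A.~Str\"ombergsson, \emph{The periodic Lorentz gas in the Boltzmann--Grad limit: asymptotic estimates}, Geom. Funct. Anal. \textbf{21} (2011), 560--647.

\bibitem[Si]{Si} C.~L.~Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. \textbf{46} (1945), 340--347.

\bibitem[St]{St} A.~Str\"ombergsson, \emph{On the probability of a random lattice avoiding a large convex set}, Proc. Lond. Math. Soc. \textbf{103} (2011), 950--1006.

\bibitem[Wh]{Wh} G.~K.~White, \emph{Lattice tetrahedra}, Canad. J. Math. \textbf{16} (1964), 389--396.

\end{thebibliography}
\end{document}
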